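\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathrm m}

\title[Gluing Alexandrov spaces with lower Ricci bounds]{A short proof of the gluing theorem for Alexandrov spaces with lower Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C23}
\keywords{Alexandrov space, curvature-dimension condition, gluing, optimal transport}

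\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kapovitch, Ketterer and Sturm that gluing weighted Alexandrov spaces preserves the condition $CD^*(K,N)$. The defining inequality is checked directly along Wasserstein geodesics, with no needle decomposition and no globalization theorem. The original statement fails for some weights that vanish on the boundary, and our proof covers every case in which it is true.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

Two Alexandrov spaces whose boundaries are intrinsically isometric can be glued to a single length space, and this space inherits their lower curvature bound. This is due to Perelman \cite{Per} for doubles and to Petrunin \cite{Pet97} in general. The best lower Ricci bound of an Alexandrov space may be much better than its sectional bound predicts. Kapovitch, Ketterer and Sturm \cite{KKS} showed that this better bound also survives gluing, even in the presence of a weight. The purpose of this note is to give a simpler proof of their theorem.

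For $i=0,1$ let $X_i$ be an $n$-dimensional Alexandrov space with curvature bounded below and nonempty boundary. Let $\mathcal I\colon\partial X_0\to\partial X_1$ be an isometry of the induced length metrics. We write $Z=X_0\cup_{\mathcal I}X_1$ for the glued space, $d$ for its metric and $Y\subset Z$ for the common boundary. Let $\Phi_i\colon X_i\to[0,\infty)$ be semi-concave functions that agree on $Y$. They define a function $\Phi$ on $Z$, and we put
\[
\m_i=\Phi_i\cH^n_{X_i},\qquad \m=\m_0+\m_1=\Phi\cH^n_Z,\qquad E=\{p\in Y:\Phi(p)=0\}.
\]
A direction $\nu\in\Sigma_pX_i$ at $p\in Y$ is \emph{normal} if it makes the angle $\pi/2$ with every direction in $\partial\Sigma_pX_i$. This setting is kept throughout.

\begin{theorem}[Glued spaces]\label{main}
Let $K\in\R$ and $N\in[1,\infty)$. Assume that both spaces $(X_i,d_{X_i},\m_i)$ satisfy $CD^*(K,N)$ and that
\begin{equation}\label{normal}
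d_p\Phi_0(\nu_0)+d_p\Phi_1(\nu_1)\le0\quad\text{for all $p\in Y$ and all normal $\nu_i\in\Sigma_pX_i$.}
\end{equation}
If $\cH^{n-1}(E)=0$, then $(Z,d,\m)$ satisfies $CD^*(K,N)$.
\end{theorem}

\begin{corollary}
If both spaces $(X_i,d_{X_i},\cH^n)$ satisfy $CD^*(K,N)$, then so does $(Z,d,\cH^n)$.
\end{corollary}

\begin{remark}
Theorem 1.1 of \cite{KKS} is stated with no condition on $E$, and in that form it is false. Two half-lines with the weight $x^2$ satisfy all of its hypotheses, whereas $(\R,x^2dx)$ satisfies no condition $CD^*(K,N)$; see Example \ref{example}. Ketterer's later theorem for smooth weighted manifolds \cite{Ket23} assumes $E=\emptyset$.
\end{remark}

The next statement shows that no true case of the original theorem is lost. Its first part is what our proof of Theorem \ref{main} actually gives.

\begin{proposition}\label{sharp}
Assume the hypotheses of Theorem \ref{main}, except for $\cH^{n-1}(E)=0$.
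\begin{enumerate}[(i)]
\item $(Z,d,\m)$ satisfies $CD^*(K,N)$ if and only if every optimal plan between boundedly supported probability measures $\mu_0,\mu_1\ll\m$ is concentrated on geodesics that miss $E$.
\item If $\m_0$ and $\m_1$ have full support, then $(Z,d,\m)$ satisfies $CD^*(K,N)$ if and only if $\cH^{n-1}(E)=0$.
\end{enumerate}
\end{proposition}

Here is the idea of the proof. Along almost every geodesic $\gamma$ of an optimal transport, $CD^*(K,N)$ asks for an inequality $u''+\kappa u\le0$, where $u^N$ is the product of $\Phi\circ\gamma$ and the unweighted Jacobian. The inequality holds by assumption while $\gamma$ stays off $Y$. A single covering argument shows that almost every $\gamma$ meets $Y$ finitely often, and only at generic points. At such a point both factors of $u^N$ have a concave corner: the weight by \eqref{normal}, and the Jacobian because $Z$ is an Alexandrov space. So the inequality holds along all of $\gamma$.

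Two ideas are taken from \cite{KKS}. One is to control the corner of the Jacobian by Petrunin's gluing theorem. The other is to control the corner of the weight at points where $\Phi|_Y$ is differentiable; our Lemma \ref{corner} is a condensed form of \cite[Lemmas 3.1 and 4.2]{KKS}, proved here in full. In \cite{KKS} these ideas are applied to the needles of the $1D$ localisation. That route needs two separate estimates, one for geodesics through null subsets of $Y$ and one for needles tangent to $Y$. It also needs a gluing theorem for semi-concave functions, the convexity of the regular set, a comparison of disintegrations on convex neighborhoods, the Cavalletti--Milman theorem \cite{CMi} and, for infinite measures, the globalization of $CD^*$. We replace the two estimates by Lemma \ref{crossings} and use none of the other ingredients.

The techniques we use in their place are classical. Passing from integrated to pointwise inequalities by restricting a plan goes back to \cite{Stu, BS}. The covering argument comes from the theory of moduli of curve families \cite{Fug}; see \cite{HMM} for a closely related use in codimension one. For other gluing results we refer to the survey \cite{Ket24}. The gluing conjecture of \cite{KKS} for noncollapsed $RCD$ spaces is not addressed here; see \cite{PPV} for its present state.

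\subsubsection*{Outline}
Section 2 collects the standard facts that we use. Section 3 treats the densities and the boundary crossings of an optimal plan, and Section 4 treats the corner of the weight. Section 5 contains the proof of Theorem \ref{main}, followed by the proof of Proposition \ref{sharp} and the counterexample.

\section{Preliminaries}

\subsection{Curvature-dimension condition}
Geodesics are minimizing and have constant speed $|\dot\gamma|$. We write $e_t(\gamma)=\gamma_t=\gamma(t)$. An \emph{optimal plan} from $\mu_0$ to $\mu_1$ is a probability measure $\Pi$ on geodesics $\gamma\colon[0,1]\to X$ such that $(e_0,e_1)_\#\Pi$ is an optimal coupling of $\mu_0$ and $\mu_1$ for the squared distance. A plan stays optimal if we restrict it to a subinterval of time and reparametrize, or to a set of positive measure and normalize.

Let $\sin_\kappa$ solve $f''+\kappa f=0$ with $f(0)=0$ and $f'(0)=1$, and let $\cos_\kappa=\sin_\kappa'$. For $t\in(0,1)$ and $\theta>0$ put
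\[
\sigma^{(t)}_\kappa(\theta)=\frac{\sin_\kappa(t\theta)}{\sin_\kappa(\theta)}\quad\text{if }\kappa\theta^2<\pi^2,\qquad \sigma^{(t)}_\kappa(\theta)=\infty\quad\text{otherwise},
\]
and put $\sigma^{(t)}_\kappa(0)=t$. This is a continuous function of $t$ and $\kappa\theta^2$ with values in $(0,\infty]$.

\begin{definition}[\cite{BS}]
A metric measure space $(X,d_X,\m_X)$ satisfies $CD^*(K,N)$ if any two boundedly supported probability measures $\mu_0,\mu_1\ll\m_X$ are joined by an optimal plan $\Pi$ such that for all $t\in(0,1)$
\begin{equation}\label{cd}
\int_{\{f_t>0\}} f_t^{1-\frac1N}d\m_X\ge\int\Big[\sigma^{(1-t)}_{K/N}(|\dot\gamma|)f_0(\gamma_0)^{-\frac1N}+\sigma^{(t)}_{K/N}(|\dot\gamma|)f_1(\gamma_1)^{-\frac1N}\Big]d\Pi .
\end{equation}
Here $f_t\,\m_X$ is the absolutely continuous part of $(e_t)_\#\Pi$.
\end{definition}

\begin{remark}
In \cite{KKS} the Wasserstein geodesic and the coupling in \eqref{cd} need not come from the same plan. By Theorem \ref{plans} below this makes no difference for us. If one requires \eqref{cd} for all $N'\ge N$, as in \cite{BS}, our proof applies to each $N'$.
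\end{remark}

\subsection{Alexandrov spaces}
Let $X$ be an $n$-dimensional Alexandrov space with curvature $\ge k$. It is proper and non-branching. Bishop's inequality gives $\cH^n(B_r(x))\le C(k,n)r^n$ for $r\le2$. As $r\to0$, the spaces $(X,d_X/r,p)$ converge to the tangent cone $T_pX$, and for a geodesic $\gamma$ starting at $p$ the points $\gamma(r)$ converge to its initial vector. See \cite{BGP} for these facts.

\begin{theorem}[\cite{Pet11, ZZ}]\label{alexcd}
$(X,d_X,\cH^n)$ satisfies $CD(k(n-1),n)$, and hence $CD^*(k(n-1),n)$.
\end{theorem}

\begin{theorem}[\cite{Ber}, {\cite[Theorem 1.1]{CMo}}]\label{plans}
Two boundedly supported probability measures $\mu_0,\mu_1\ll\cH^n$ on $X$ are joined by exactly one optimal plan $\Pi$. For each $t\in[0,1]$ we have $(e_t)_\#\Pi\ll\cH^n$, and $e_t$ is injective on a Borel set of full $\Pi$-measure.
\end{theorem}

The injectivity is stated in \cite{CMo} for $t=0$. For other $t$, apply it to the two plans that run from time $t$ to the times $0$ and $1$.

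\begin{theorem}[{\cite[10.6 and 12.9.1]{BGP}, \cite[Theorems 1.1 and 1.2]{Fuj}}]\label{boundary}
For $\cH^{n-1}$-a.e.\ $p\in\partial X$ the cone $T_pX$ is a Euclidean half-space. For every such $p$ and every $\epsilon>0$ there is a homeomorphism from an open subset of $\R^{n-1}$ onto a neighborhood of $p$ in $\partial X$ that is $(1+\epsilon)$-bi-Lipschitz both for $d_X$ and for the length metric of $\partial X$.
\end{theorem}

For $n=1$ we read $\R^0$ as a point and $\cH^0$ as the counting measure.

\subsection{Gluing}
We abbreviate $d_i=d_{X_i}$. The distance $d(x,y)$ is the infimum of the lengths of finite chains from $x$ to $y$ in which each step lies in one $X_i$ and is measured by $d_i$. It induces the quotient topology. As in \cite{KKS}, metric measure spaces, $Z$ included, are understood to be complete.

\begin{theorem}[Petrunin \cite{Pet97}]\label{gluing}
If $X_0$ and $X_1$ have curvature $\ge k$, then $Z$ is an $n$-dimensional Alexandrov space with curvature $\ge k$.
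\end{theorem}

We fix such a $k\le0$. On $X_i$ we have $d\le d_i$, and the two metrics agree locally off the closed set $Y$. Since $Y$ is $\cH^n$-null, the measure $\cH^n_Z$ restricts to $\cH^n_{X_i}$. A geodesic of $Z$ whose interior misses $Y$ lies in one $X_i$ and has the same length there, so it is a geodesic of $X_i$. Hausdorff measures of subsets of $Z$ refer to $d$; they are at most those defined by $d_i$.

\subsection{Semi-concave functions}
A function $f$ on an Alexandrov space $X$ is \emph{semi-concave} if it is locally Lipschitz and each point has a neighborhood in which, for some $\lambda\in\R$, we have $(f\circ\gamma)''\le\lambda$ along all unit speed geodesics. The functions $(f-f(p))/r$ on $(X,d_X/r,p)$ then converge to the differential $d_pf\colon T_pX\to\R$, which is concave and positively homogeneous \cite{Pet07}. If $T_pX$ is a half-space, it follows that
\begin{equation}\label{super}
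d_pf(\xi)+d_pf(\eta)\le d_pf(\xi+\eta).
\end{equation}

A function $u$ of one variable has a \emph{concave corner} at $t$ if its one-sided derivatives at $t$ exist, are finite and satisfy $u'_+(t)\le u'_-(t)$. For $a<t<b$ we consider the inequality
\begin{equation}\label{three}
u(t)\ge\sigma_\kappa^{(\frac{b-t}{b-a})}(b-a)\,u(a)+\sigma_\kappa^{(\frac{t-a}{b-a})}(b-a)\,u(b).
\end{equation}

\begin{lemma}\label{oned}
\begin{enumerate}[(i)]
\item A positive continuous function $u$ on an open interval satisfies \eqref{three} for all $a<t<b$ if and only if $u''+\kappa u\le0$ as a distribution.
\item Let $u$ be continuous on an open interval, with $u''+\kappa u\le0$ off a finite set and a concave corner at each point of that set. Then $u''+\kappa u\le0$ on the whole interval.
\item Let $\kappa\le0$ and let $D\subset[0,1]$ be dense with $0,1\in D$. Suppose $u\colon D\to(0,\infty)$ satisfies \eqref{three} for all $a<t<b$ in $D$. Then $u$ extends to a positive, lower semi-continuous function on $[0,1]$ that is continuous and has a concave corner at each point of $(0,1)$.
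\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the usual comparison for the equation $u''+\kappa u=0$; see \cite[Lemma 2.8]{EKS}. For (ii), take $U\in C^2$ with $U''=u$. Then $u+\kappa U$ is piecewise concave with concave corners, hence concave. In (iii), the addition formula turns \eqref{three} into the statement that $u/\cos_\kappa$ is a concave function of the variable $\sin_\kappa t/\cos_\kappa t$. Take its concave extension.
\end{proof}

\section{Applying optimal transport}\label{transport}

In this section both spaces $(X_i,d_i,\m_i)$ satisfy $CD^*(K,N)$. Fix boundedly supported probability measures $\mu_0,\mu_1\ll\m$ on $Z$. By Theorems \ref{gluing} and \ref{plans} they are joined by a unique optimal plan $\Pi$, and $(e_t)_\#\Pi=\rho_t\cH^n$. Put
\begin{equation}\label{uv}
v_\gamma(t)=\rho_t(\gamma_t)^{-\frac1n},\qquad u_\gamma(t)=\big(\Phi(\gamma_t)\,v_\gamma(t)^n\big)^{\frac1N},\qquad\kappa_\gamma=\frac KN|\dot\gamma|^2 .
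\end{equation}
For each $t$ we have $0<v_\gamma(t)<\infty$ for $\Pi$-a.e.\ $\gamma$. The density of $(e_t)_\#\Pi$ with respect to $\m$ is $\rho_t/\Phi$ on $\{\Phi>0\}$. So the inequality \eqref{cd} that we have to prove reads
\begin{equation}\label{goal}
\int u_\gamma(t)\,d\Pi\ge\int\Big[\sigma^{(1-t)}_{\kappa_\gamma}(1)\,u_\gamma(0)+\sigma^{(t)}_{\kappa_\gamma}(1)\,u_\gamma(1)\Big]d\Pi .
\end{equation}
This is the integral of \eqref{three} with $a=0$ and $b=1$. Its left side is finite by H\"older's inequality.

\subsection{Densities}

\begin{lemma}\label{densities}
Let $0\le a<t<b\le1$. For $\Pi$-a.e.\ $\gamma$ the following hold.
\begin{enumerate}[(i)]
\item $v_\gamma$ satisfies \eqref{three} with $\kappa=\frac{n-1}nk|\dot\gamma|^2\le0$.
\item If $\gamma([a,b])$ misses $Y$ and $\Phi(\gamma_a),\Phi(\gamma_b)>0$, then $u_\gamma$ satisfies \eqref{three} with $\kappa=\kappa_\gamma$.
\end{enumerate}
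\end{lemma}

\begin{proof}
Suppose (ii) fails on a Borel set $G$ with $\Pi(G)>0$. After shrinking $G$, all segments $\gamma([a,b])$ with $\gamma\in G$ lie in one bounded subset of one $X_i$. Restrict $\Pi|_G/\Pi(G)$ to the time interval $[a,b]$ and call the result $\Pi'$. This plan is optimal in $Z$. It is then also optimal in $X_i$, because $d\le d_i$ with equality along its geodesics. Its two end measures are absolutely continuous with respect to $\m_i$. By uniqueness of optimal plans in $X_i$, the plan $\Pi'$ satisfies \eqref{cd} for $\m_i$.

For $s\in\{a,t,b\}$ the map $e_s$ is injective off a null set. So for a.e.\ $\gamma\in G$ the $\cH^n$-density of the corresponding marginal of $\Pi'$ at $\gamma_s$ is $\rho_s(\gamma_s)/\Pi(G)$. As in \eqref{goal}, inequality \eqref{cd} for $\Pi'$ is therefore a constant multiple of the integral over $G$ of \eqref{three} for $u_\gamma$. This contradicts the choice of $G$.

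The same argument in $(Z,d,\cH^n)$, which satisfies $CD^*(k(n-1),n)$ by Theorem \ref{alexcd}, proves (i).
\end{proof}

\subsection{Crossings}

\begin{lemma}\label{crossings}
Let $S\subset Z$. If $\cH^{n-1}(S)<\infty$, then $\gamma^{-1}(S)$ is finite for $\Pi$-a.e.\ $\gamma$. If $\cH^{n-1}(S)=0$, then $\gamma^{-1}(S)$ is empty for $\Pi$-a.e.\ $\gamma$.
\end{lemma}

\begin{proof}
Let $L>0$ bound the speed of the geodesics of $\Pi$. Below, $C$ denotes constants that depend only on $k$, $n$ and $L$. It suffices to argue on each of the sets $G_l=\{\gamma:\rho_0(\gamma_0)\le l,\ \rho_1(\gamma_1)\le l\}$, $l\in\N$. For every $t$, Lemma \ref{densities}(i) gives $\rho_t(\gamma_t)\le Cl$ a.e.\ on $G_l$. Hence $(e_t)_\#(\Pi|_{G_l})\le Cl\,\cH^n$.

For each $j\in\N$ cover $S$ by at most countably many balls $B_{r_\alpha}(x_\alpha)$ with $0<r_\alpha<1/j$ and $\sum r_\alpha^{n-1}\le C\cH^{n-1}(S)+1/j$. By Bishop's inequality,
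\[
g_j=\sum_\alpha\frac1{r_\alpha}\mathbf 1_{B_{2r_\alpha}(x_\alpha)}\qquad\text{satisfies}\qquad\int g_j\,d\cH^n\le C\big(\cH^{n-1}(S)+1/j\big).
\]
If $\gamma_t\in B_{r_\alpha}(x_\alpha)$, then $g_j(\gamma_s)\ge1/r_\alpha$ whenever $|s-t|\le r_\alpha/L$. So for large $j$ each $t\in\gamma^{-1}(S)$ lies in a subinterval of $[0,1]$, of length less than $1/(jL)$, on which $g_j\circ\gamma$ has integral at least $1/L$. For finitely many distinct $t$ these intervals are eventually disjoint. Thus
\[
\#\gamma^{-1}(S)\le L\liminf_{j\to\infty}\int_0^1g_j(\gamma_s)\,ds .
\]
By Fatou's lemma and Fubini's theorem, the $\Pi$-integral of the right side over $G_l$ is at most $Cl\,\cH^{n-1}(S)$. Both claims follow.
\end{proof}

\section{Semi-concave functions on glued spaces}

\begin{lemma}\label{corner}
Assume \eqref{normal}. There is a set $R\subset Y$ with $\cH^{n-1}(Y\setminus R)=0$ and the following properties.
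\begin{enumerate}[(i)]
\item $R$ is covered by countably many relatively open subsets of $Y$ of finite $\cH^{n-1}$-measure.
\item If a geodesic $\gamma\colon(-\delta,\delta)\to Z$ meets $Y$ only at time $0$, and $\gamma(0)\in R$, then $\Phi\circ\gamma$ has a concave corner at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\in\N$, an \emph{$l$-chart} is a homeomorphism $\psi$ from a bounded open subset of $\R^{n-1}$ onto an open subset of $Y$ that is $(1+1/l)$-bi-Lipschitz for both $d_0$ and $d_1$. Let $R'$ be the set of $p\in Y$ at which $T_pX_0$ and $T_pX_1$ are half-spaces. The two length metrics on $Y$ agree. So by Theorem \ref{boundary} the set $R'$ has full measure, and for each $l$ we can cover it by countably many $l$-charts. For each of these charts $\psi$, remove from $R'$ the image of the set where $\Phi\circ\psi$ is not differentiable. By Rademacher's theorem the remaining set $R$ has full measure, and it satisfies (i).

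Let $p\in R$. For each $l$ there is, after a translation, an $l$-chart $\psi_l$ with $\psi_l(0)=p$ such that $\Phi\circ\psi_l$ has a derivative $A_l$ at $0$. These linear maps are uniformly bounded. Choose $0<r_l<1/l$ so small that $y_l(w)=\psi_l(r_lw)$ is defined for $|w|\le l$ and satisfies there
\[
|\Phi(y_l(w))-\Phi(p)-r_lA_lw|\le r_l/l .
\]
Along a subsequence, $A_l\to A$, and for both $i$ the maps $y_l$ into $(X_i,d_i/r_l,p)$ converge to an isometric embedding $\R^{n-1}\to T_pX_i$ that fixes the origin. Such an embedding is linear, so its image is the boundary of the half-space. We use it to write $T_pX_i=\R^{n-1}\oplus[0,\infty)\nu_i$, where $\nu_i$ is the normal direction. Then
\begin{equation}\label{linear}
d_p\Phi_0(w)=d_p\Phi_1(w)=Aw\qquad\text{for all }w\in\R^{n-1}.
\end{equation}

Now let $\gamma$ be as in (ii), with unit speed and $\gamma(0)=p$. Its two halves $s\mapsto\gamma(-s)$ and $s\mapsto\gamma(s)$ are geodesics in $X_i$ and $X_j$ for some $i,j\in\{0,1\}$. Write their initial unit vectors as $\xi=\xi'+\alpha\nu_i$ and $\eta=\eta'+\beta\nu_j$, with $\xi',\eta'\in\R^{n-1}$ and $\alpha,\beta\ge0$. Since $\gamma$ is minimizing,
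\[
2r_l\le d_i\big(\gamma(-r_l),y_l(w)\big)+d_j\big(y_l(w),\gamma(r_l)\big).
\]
In the limit, $2\le|\xi-w|+|\eta-w|$ for all $w\in\R^{n-1}$, with equality at $w=0$. Differentiating at $w=0$ gives $\xi'+\eta'=0$, and hence $\alpha=\beta$.

By \eqref{super}, $d_p\Phi_i(\xi)+d_p\Phi_i(-\xi')\le\alpha\,d_p\Phi_i(\nu_i)$, and likewise for $\eta$. Adding the two inequalities and using \eqref{linear}, we get
\[
(\Phi\circ\gamma)'_+(0)-(\Phi\circ\gamma)'_-(0)=d_p\Phi_i(\xi)+d_p\Phi_j(\eta)\le\alpha\big(d_p\Phi_i(\nu_i)+d_p\Phi_j(\nu_j)\big).
\]
If $i\ne j$, the right side is nonpositive by \eqref{normal}. If $i=j$, then $d_i(\gamma(-r_l),\gamma(r_l))\ge2r_l$ forces $\eta=-\xi$, so $\alpha=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Pi$ be as in Section \ref{transport} and fix $t\in(0,1)$. We prove \eqref{goal}.

\smallskip
\textbf{1.} By Lemma \ref{crossings}, $\Pi$-a.e.\ $\gamma$ misses $E$ and $Y\setminus R$, and meets each of the open sets in Lemma \ref{corner}(i) finitely often. The compact set $\gamma^{-1}(Y)$ is then discrete, hence finite. Let $D=(\mathbb Q\cap[0,1])\cup\{t\}$. For a.e.\ $\gamma$ we also know that $\Phi(\gamma_0),\Phi(\gamma_1)>0$, that $0<v_\gamma<\infty$ on $D$, and that Lemma \ref{densities} holds for all triples in $D$. Fix a geodesic $\gamma$ with all these properties.

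Let $v$ be the extension of $v_\gamma|_D$ given by Lemma \ref{oned}(iii), and put
\[
u=\big((\Phi\circ\gamma)\,v^n\big)^{1/N}.
\]
Then $u=u_\gamma$ on $D$, and $u$ is continuous on $(0,1)$ and lower semi-continuous on $[0,1]$.

\smallskip
\textbf{2.} Let $I$ be a component of $(0,1)\setminus\gamma^{-1}(Y)$. The function $\Phi\circ\gamma$ is positive at both ends of $I$, hence near them. Lemma \ref{densities}(ii), with $a,b\in D\cap I$ near these ends, and the continuity of $u$ show that $u>0$ on $I$. Thus $\Phi\circ\gamma>0$ on $I$, and Lemma \ref{densities}(ii) applies to all triples in $D\cap I$. By continuity and Lemma \ref{oned}(i), $u''+\kappa_\gamma u\le0$ on $I$.

\smallskip
\textbf{3.} At each point of $(0,1)\cap\gamma^{-1}(Y)$, both $v$ and $\Phi\circ\gamma$ are positive and have a concave corner, by Lemmas \ref{oned}(iii) and \ref{corner}(ii). By the chain rule the same is true of $u$. Lemma \ref{oned}(ii) now gives $u''+\kappa_\gamma u\le0$ on all of $(0,1)$. So $u$ satisfies \eqref{three} with $\kappa=\kappa_\gamma$ whenever $0<a<t<b<1$. Letting $a\to0$ and $b\to1$, we obtain
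\[
u_\gamma(t)\ge\sigma^{(1-t)}_{\kappa_\gamma}(1)\,u_\gamma(0)+\sigma^{(t)}_{\kappa_\gamma}(1)\,u_\gamma(1).
\]
In particular $\Phi(\gamma_t)>0$ a.e., so $(e_t)_\#\Pi\ll\m$. Integration with respect to $\Pi$ gives \eqref{goal}.
\end{proof}

The rest of the section concerns only the sharpness of the condition on $E$.

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) The proof above uses $\cH^{n-1}(E)=0$ only to know that $\Pi$-a.e.\ geodesic misses $E$. Conversely, suppose that $(Z,d,\m)$ satisfies $CD^*(K,N)$. The argument of Lemma \ref{densities}, applied in this space, shows that for a.e.\ $\gamma$ the function $u_\gamma$ satisfies \eqref{three} with $a=0$, $b=1$ and all rational $t$. Its extension $u$ from Step 1 is therefore positive on $[0,1]$, and so is $\Phi\circ\gamma$.

(ii) One direction is Theorem \ref{main}. For the other, suppose that $(Z,d,\m)$ satisfies $CD^*(K,N)$ and has full support. By Theorem \ref{boundary} it suffices to show that $\Phi(p)>0$ whenever both cones $T_pX_i$ are half-spaces. The ball $B_r(p)\subset Z$ contains the $r$-balls about $p$ of both $X_i$. So the volume density of $Z$ at $p$ is at least $1$, and $T_pZ=\R^n$ by rigidity in Bishop's inequality.

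The measure $\m$ is locally doubling and satisfies the Brunn--Minkowski inequality with the coefficients $\sigma_{K/N}$ \cite{BS}. Hence, along any sequence $r\to0$, the measures $\m/\m(B_r(p))$ on $(Z,d/r,p)$ subconverge to a nonzero Radon measure $\mu$ on $\R^n$. In the limit, the Brunn--Minkowski inequality for balls says that $x\mapsto\mu(\overline B_s(x))^{1/N}$ is concave for every $s>0$. A nonnegative concave function on $\R^n$ is constant. So $\mu$ is uniformly distributed, and thus a multiple of Lebesgue measure. It follows that $\m(B_{2r}(p))/\m(B_r(p))\to2^n$. By iteration, $\m(B_r(p))\ge c\,r^{n+1/2}$ for some $c>0$ and all small $r$. If $\Phi(p)$ were zero, the local Lipschitz continuity of $\Phi$ would give $\m(B_r(p))=O(r^{n+1})$, a contradiction.
\end{proof}

\begin{example}\label{example}
Let $X_0=X_1=\{x\in\R^n:x_n\ge0\}$, $\mathcal I=\mathrm{id}$ and $\Phi_i=x_n^2$. The weights are smooth and their differentials vanish on the boundary, so \eqref{normal} holds. Since $\Phi_i^{1/2}$ is affine, both spaces satisfy $CD(0,n+2)$. The glued space is $\R^n$ with the measure $x_n^2\,dx$. The two balls of radius $r$ about $(0,\dots,0,\pm1)$ have measure of order $r^n$. Their set of midpoints is $B_r(0)$, which has measure of order $r^{n+2}$. For small $r$ this violates the Brunn--Minkowski inequality, so the glued space does not satisfy $CD^*(K,N)$ for any $K\in\R$ and $N\in[1,\infty)$.
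\end{example}

\end{document}
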